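\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\rr}[1]{\mathbf R^{#1}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\op}{\operatorname{Op}}
\newcommand{\cS}{\mathcal S}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[A short proof for the Weyl product]{A short proof of the continuity of the Weyl product on quasi-Banach modulation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chen, Toft and Wahlberg on products of symbols in quasi-Banach modulation spaces, for all their exponents, weights and quantizations. No Gabor frames are needed. The proof rests on the mean value inequality, applied to a product of two short-time Fourier transforms with Gaussian window.
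\end{abstract}

\keywords{Weyl product, modulation spaces, quasi-Banach spaces, Gaussian wave packets}
\subjclass[2020]{35S05, 47G30, 42B35, 46A16}

\maketitle

\section{Introduction}

In this paper we give a new proof of the main theorem of Chen, Toft and Wahlberg \cite{ChTW}. It concerns the Weyl product $a_1\# a_2$, that is, the Weyl symbol of $\op^w(a_1)\op^w(a_2)$, when the factors lie in modulation spaces with exponents in $(0,\infty]$.

The result reads as follows. Let $\omega_0,\omega_1,\omega_2$ be moderate weights with
\begin{equation}\label{weylweights}
\omega_0(Z+X,Z-X)\lesssim \omega_1(Y+X,Y-X)\,\omega_2(Z+Y,Z-Y)
\end{equation}
for $X,Y,Z\in\rr{2d}$, and let $p_j,q_j\in(0,\infty]$ satisfy
\begin{equation}\label{unified}
\frac1{p_0}\le\frac1{p_1}+\frac1{p_2},\qquad q_1,q_2\le q_0,\qquad
\frac1r+\frac1{q_0}\le\frac1{q_1}+\frac1{q_2},
\end{equation}
where $r=\min(1,p_0,q_0)$. Then the Weyl product extends from the Gelfand--Shilov space $\cS_{1/2}$ to a continuous map
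\[
\mathcal M^{p_1,q_1}_{(\omega_1)}\times\mathcal M^{p_2,q_2}_{(\omega_2)}\to\mathcal M^{p_0,q_0}_{(\omega_0)}
\]
between symplectic modulation spaces. Condition \eqref{unified} contains both alternative hypotheses of \cite{ChTW}. Theorem \ref{main} gives the full statement, which covers every quantization $\op_A$ and includes uniqueness of the extension.

For exponents in $[1,\infty]$ the subject goes back to Sj\"ostrand \cite{Sj}. It was developed in \cite{Gr2,HTW}, among other works, and the sharp conditions are in \cite{CoTW}. There one can work with an integral formula for the product. Below the exponent $1$, the inequalities of Minkowski and Young fail for integrals, and the proof in \cite{ChTW} passes to sums. This requires a Gabor frame with a sufficiently regular dual window, the Gabor expansion theorem for quasi-Banach modulation spaces, a reduction to $A=0$, and a factorization of operators through infinite matrices. A third matrix, with an auxiliary weight, then appears between the two factors. The matrix estimate has four cases, and uniqueness is imported from \cite{CoTW}.

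Later work uses Wiener amalgam spaces. In this way Cordero and Giacchi \cite{CG} obtain the algebra property corresponding to $p_j=\infty$, $q_j=q\le1$ and polynomial weights. Toft, Pfeuffer and Teofanov \cite{TPT} obtain norm equivalences and continuity of operators without frames.

Our technique is to keep the integral and to use Gaussian wave packets. The integrand in the composition formula is then, in modulus, a Gaussian times an entire function of the integration variable. Such a function $u$ satisfies
\begin{equation}\label{idea}
\Big(\int u\Big)^r\lesssim\int u^r,\qquad 0<r\le1,
\end{equation}
just as a sequence does. After taking $r$th powers all exponents are at least $1$, and one computation with the inequalities of Minkowski, H\"older and Young covers every case. None of the tools in the two preceding paragraphs is needed. We use only basic facts on weights and the short-time Fourier transform, and that the definition of a modulation space does not depend on the window (see also Remark \ref{window}).

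The ingredients are known. Inequality \eqref{idea} is the inclusion of Fock spaces $F^r\subseteq F^1$ \cite{Zhu}. Hu, Lv and Wick use a version of it for localized operators on Fock spaces \cite[Lemma 2.4]{HLW}, and Galperin and Samarah \cite{GS} used subharmonicity in the study of quasi-Banach modulation spaces. Lemma \ref{dictionary} is a version of an identity of Gr\"ochenig \cite{Gr2}. Integral composition formulas occur in \cite{HTW,Fu}, and our H\"older--Young computation is the continuous analogue of one case of the matrix estimate in \cite{ChTW}. What we add is the observation that \eqref{idea}, applied directly to the composition integral, yields the whole theorem.

Section \ref{prel} sets up notation and expresses symbols in terms of Gaussian wave packets. Section \ref{comp} states and proves the theorem.

\section{Preliminaries}\label{prel}

\subsection{Weight functions}

We write $f\lesssim g$ if $f\le Cg$ for a constant $C$. The class $\mathscr P_E(\rr n)$ of moderate weights consists of the positive measurable $\omega$ such that $\omega(x+y)\lesssim\omega(x)v(y)$ for some locally bounded $v$. For each such weight there is $c>0$ with
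\begin{equation}\label{moderate}
\omega(x+y)\lesssim\omega(x)e^{c|y|},\qquad e^{-c|x|}\lesssim\omega(x)\lesssim e^{c|x|},
\end{equation}
see \cite{Gr3}. Convolution with a bump function gives an equivalent continuous weight, so we take all weights to be continuous.

\subsection{Gelfand--Shilov spaces and modulation spaces}

The space $\cS_{1/2}(\rr n)$ consists of the smooth $f$ such that $|x^\beta\partial^\alpha f(x)|\le Ch^{|\alpha+\beta|}(\alpha!\beta!)^{1/2}$ for some $C,h>0$. Its dual $\cS'_{1/2}(\rr n)$ is given the weak$^*$ topology, and $(\cdot,\cdot)$ extends the $L^2$ product. For $X=(x,\xi)\in\rr{2n}$ put $\psi_X=e^{i\scal\cdot\xi}\psi(\cdot-x)$. The short-time Fourier transform of $f\in\cS'_{1/2}$ with window $\psi\in\cS_{1/2}$ is
\[
V_\psi f(X)=(2\pi)^{-n/2}(f,\psi_X).
\]

In every dimension, $\phi(x)=\pi^{-n/4}e^{-|x|^2/2}$ denotes the Gaussian. We use three standard facts \cite{Gr1,GZ,To1}, in which $f\in\cS'_{1/2}$ and $g\in\cS_{1/2}$.
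\begin{enumerate}
\item[(a)] We have $|V_\phi g(X)|\lesssim e^{-\varepsilon|X|^2}$ for some $\varepsilon>0$, and Moyal's formula $(f,g)=\int V_\phi f\,\overline{V_\phi g}\,dX$ holds with absolute convergence.
\item[(b)] If $F$ is measurable and exponentially bounded, meaning $|F(X)|\lesssim e^{c|X|}$ for some $c$, then the weak integral $\int F(X)\phi_X\,dX$ belongs to $\cS'_{1/2}$. It belongs to $\cS_{1/2}$ if $F$ also has compact support.
\item[(c)] The function $e^{|x|^2/2}V_\phi f(x,\xi)=(2\pi)^{-n/2}\scal f{\phi\, e^{\scal\cdot{x-i\xi}}}$ is entire in $x-i\xi\in\mathbf C^n$. Here the brackets are bilinear.
\end{enumerate}

Let $p,q\in(0,\infty]$, $\omega\in\mathscr P_E(\rr{2n})$ and $\psi\in\cS_{1/2}\setminus\{0\}$. The modulation space $M^{p,q}_{(\omega)}(\rr n)$ consists of the $f\in\cS'_{1/2}$ for which
\[
\|f\|_{M^{p,q}_{(\omega)}}=\big\|\,\|\omega(x,\xi)V_\psi f(x,\xi)\|_{L^p_x}\big\|_{L^q_\xi}<\infty .
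\]
Another choice of $\psi$ gives an equivalent quasi-norm \cite{GS,To2,TPT}.

\subsection{Pseudodifferential calculi}

Fix a real $d\times d$ matrix $A$, with transpose $A^*$. For $a\in\cS'_{1/2}(\rr{2d})$, the operator $\op_A(a):\cS_{1/2}(\rr d)\to\cS'_{1/2}(\rr d)$ has the kernel
\[
K_a(s,t)=(2\pi)^{-d}\int a(s-A(s-t),\zeta)\,e^{i\scal{s-t}\zeta}\,d\zeta .
\]
The map $a\mapsto K_a$ is a partial Fourier transform followed by a volume preserving linear substitution. Hence it is a homeomorphism on $\cS_{1/2}$ and on $\cS'_{1/2}$, we have $(K_a,K_b)=(2\pi)^{-d}(a,b)$ for $b\in\cS_{1/2}$, and
\begin{equation}\label{inverse}
a(z,\zeta)=\int K_a(z+Au,z+Au-u)\,e^{-i\scal u\zeta}\,du .
\end{equation}
For $a_1,a_2\in\cS_{1/2}$, the product $a_1\#_Aa_2\in\cS_{1/2}$ is the symbol of $\op_A(a_1)\op_A(a_2)$. The Weyl calculus is the case $A=\frac12I$.

\subsection{Operators and Gaussian wave packets}

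From now on $X=(x,\xi)$ and $Y=(y,\eta)$ lie in $\rr{2d}$. We regard a function $F(X,Y)$ as a matrix and write
\begin{gather*}
(F_1\circ F_2)(X,Z)=\int F_1(X,Y)F_2(Y,Z)\,dY,\\
h_p[F](U)=\|F(X,X+U)\|_{L^p_X},\qquad \|F\|_{p,q}=\|h_p[F]\|_{L^q}.
\end{gather*}
The matrix of a symbol $a\in\cS'_{1/2}(\rr{2d})$ is the continuous function
\begin{equation}\label{matrix}
G_a(X,Y)=(2\pi)^{-d}(\op_A(a)\phi_Y,\phi_X)=V_{\phi\otimes\phi}K_a(x,y,\xi,-\eta).
\end{equation}
The identity operator has the matrix $R(X,Y)=(2\pi)^{-d}(\phi_Y,\phi_X)$, and $|R(X,Y)|=(2\pi)^{-d}e^{-|X-Y|^2/4}$. As in \cite{ChTW}, let
\[
T_A(Y,X)=\big(x+A(y-x),\ \eta+A^*(\xi-\eta),\ \xi-\eta,\ y-x\big).
\]
To $\omega\in\mathscr P_E(\rr{4d})$ we associate the moderate weight $w(X,Y)=\omega(T_A(Y,X))$, and likewise $w_j$ to $\omega_j$. For symbols we always use the window $\Phi\in\cS_{1/2}(\rr{2d})$ given by $K_\Phi=(2\pi)^{-d}\phi\otimes\phi$.

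\begin{lemma}\label{dictionary}
We have $|G_a(X,Y)|=|V_\Phi a(T_A(Y,X))|$ and
\[
\|a\|_{M^{p,q}_{(\omega)}}=\|wG_a\|_{p,q}.
\]
\end{lemma}

\begin{proof}
Write $T_A(Y,X)=(z_0,\zeta_0,\xi-\eta,y-x)$, and let $b$ be the symbol with $K_b=(2\pi)^{-d}\phi_X\otimes\overline{\phi_Y}$. Replacing $u$ by $u+x-y$ in \eqref{inverse} gives
\[
b(z,\zeta)=e^{i\scal z{\xi-\eta}+i\scal{\zeta-\zeta_0}{y-x}}\,\Phi(z-z_0,\zeta-\zeta_0).
\]
Since $G_a(X,Y)=(K_a,K_b)=(2\pi)^{-d}(a,b)$, the first identity follows. It implies the second, because for $U=(u,\mu)$ we have
\[
T_A(X+U,X)=(x+Au,\ \xi+\mu-A^*\mu,\ -\mu,\ u).\qedhere
\]
\end{proof}

\begin{lemma}\label{rules}
Let $a,a_k\in\cS'_{1/2}(\rr{2d})$, $k\ge1$.
\begin{enumerate}
\item We have $R\circ G_a=G_a=G_a\circ R$. If $a_1,a_2\in\cS_{1/2}$, then $G_{a_1\#_Aa_2}=G_{a_1}\circ G_{a_2}$.
\item If $F$ is measurable and exponentially bounded, then $R\circ F\circ R=G_b$ for some $b\in\cS'_{1/2}$. If $F$ also has compact support, then $b\in\cS_{1/2}$.
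\item If $G_{a_k}\to G_a$ pointwise with a common exponential bound, then $a_k\to a$ in $\cS'_{1/2}$. In particular, $G_a$ determines $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_j=\op_A(a_j)$, and let $P_1^*$ be the formal adjoint. By definition,
\begin{equation}\label{integrand}
G_{a_1}(X,Y)G_{a_2}(Y,Z)=(2\pi)^{-d}\,V_\phi(P_2\phi_Z)(Y)\,\overline{V_\phi(P_1^*\phi_X)(Y)} .
\end{equation}
In each case of (1), one of $P_2\phi_Z$ and $P_1^*\phi_X$ lies in $\cS_{1/2}$, so Moyal's formula gives the claim. For (2), use (b) to define
\[
K_b=(2\pi)^{-d}\iint F(X,Y)\,\phi_X\otimes\overline{\phi_Y}\,dXdY,
\]
and insert this in \eqref{matrix}. For (3), note that $K_{a_k}\to K_a$ by \eqref{matrix}, (a) and dominated convergence.
\end{proof}

When an exponent is infinite, $\cS_{1/2}$ is not dense in $M^{p,q}_{(\omega)}$, and uniqueness of extensions is expressed by narrow convergence \cite{Sj,CoTW}. We say that $a_k\to a$ \emph{narrowly} in $M^{p,q}_{(\omega)}$ if $a_k\to a$ in $\cS'_{1/2}$ and $h_p[wG_{a_k}]\le g$ for some $g\in L^q$ and all $k$. A map $B$ on a product of two modulation spaces is \emph{narrowly continuous} if $B(a_k,b_k)\to B(a,b)$ in $\cS'_{1/2}$ whenever $a_k\to a$ and $b_k\to b$ narrowly. (In \cite{CoTW} the majorants may form a convergent sequence in $L^q$. By passing to subsequences, this gives the same continuous maps.)

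\section{Composition of operators with symbols in quasi-Banach modulation spaces}\label{comp}

In this section we prove the main theorem of \cite{ChTW}. The meaning of its uniqueness assertion is written out in the last sentence; see Remark \ref{unique}.

\begin{thm}\label{main}
Let $A$ be a real $d\times d$ matrix, and let $\omega_0,\omega_1,\omega_2\in\mathscr P_E(\rr{4d})$ satisfy
\begin{equation}\label{weights}
\omega_0(T_A(Z,X))\lesssim\omega_1(T_A(Y,X))\,\omega_2(T_A(Z,Y)),\qquad X,Y,Z\in\rr{2d}.
\end{equation}
Let $p_j,q_j\in(0,\infty]$ satisfy $1/p_0\le1/p_1+1/p_2$ and one of the conditions
\begin{gather}
q_1,q_2\le q_0\le\min(1,p_0),\label{case1}\\
\min(1,p_0)\le q_1,q_2\le q_0,\qquad
\frac1{\min(1,p_0)}+\frac1{q_0}\le\frac1{q_1}+\frac1{q_2}.\label{case2}
\end{gather}
More generally, it is enough that \eqref{unified} holds. Then $\#_A$ has a continuous bilinear extension
\[
M^{p_1,q_1}_{(\omega_1)}(\rr{2d})\times M^{p_2,q_2}_{(\omega_2)}(\rr{2d})\to M^{p_0,q_0}_{(\omega_0)}(\rr{2d}),
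\]
which satisfies
\begin{equation}\label{estimate}
\|a_1\#_Aa_2\|_{M^{p_0,q_0}_{(\omega_0)}}\lesssim\|a_1\|_{M^{p_1,q_1}_{(\omega_1)}}\|a_2\|_{M^{p_2,q_2}_{(\omega_2)}} .
\end{equation}
It is the unique narrowly continuous extension from $\cS_{1/2}\times\cS_{1/2}$, and the unique continuous one if $p_1,p_2,q_1,q_2<\infty$.
\end{thm}

We prepare the proof with two lemmas. The first is inequality \eqref{idea}.

\begin{lemma}\label{key}
Let $0<r\le1$. Then
\[
\Big(\int|V_\phi f\,V_\phi g|\,dX\Big)^r\lesssim\int|V_\phi f\,V_\phi g|^r\,dX,\qquad f,g\in\cS'_{1/2}(\rr n),
\]
with a constant that depends only on $n$ and $r$.
\end{lemma}

\begin{proof}
Put $u=|V_\phi f\,V_\phi g|$ and $J=\int u^r$. We may assume $J<\infty$. By (c), $u(x,\xi)=e^{-|x|^2}|E(x-i\xi)|$ with $E$ entire. Since $|E|^r$ is subharmonic,
\[
u(0)^r=|E(0)|^r\lesssim\int_{|z|\le1}|E(z)|^r\,dz\lesssim J .
\]
Replacing $f,g$ by $f_{-X},g_{-X}$ replaces $u$ by $u(\cdot+X)$. Hence $u\lesssim J^{1/r}$ everywhere, and $\int u\le(\sup u)^{1-r}J\lesssim J^{1/r}$.
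\end{proof}

The second lemma is the familiar inclusion between modulation spaces, in a form that also supplies majorants. Put $N_a=|R|\circ|G_a|\circ|R|$. By Lemma \ref{rules} (1) we have $|G_a|\le N_a$.

\begin{lemma}\label{majorant}
Let $0<p\le\tilde p\le\infty$, $0<q\le\tilde q\le\infty$ and $\omega\in\mathscr P_E(\rr{4d})$. For each $0\le g\in L^q$ there is $\tilde g$ with $\|\tilde g\|_{L^{\tilde q}}\lesssim\|g\|_{L^q}$ such that, for all $a\in\cS'_{1/2}$,
\[
h_p[wG_a]\le g\quad\Longrightarrow\quad h_{\tilde p}[wN_a]\le\tilde g .
\]
In particular,
$\|a\|_{M^{\tilde p,\tilde q}_{(\omega)}}\le\|wN_a\|_{\tilde p,\tilde q}\lesssim\|a\|_{M^{p,q}_{(\omega)}}$.
\end{lemma}

\begin{proof}
Let $\rho=\min(1,p,q)$. Apply Lemma \ref{key} in dimension $2d$ to $K_a$ and $\phi_X\otimes\overline{\phi_Y}$. By \eqref{matrix}, this gives $N_a^\rho\lesssim|G_a|^\rho*e^{-\rho|\cdot|^2/4}$ on $\rr{4d}$. By \eqref{moderate} and a linear substitution,
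\[
(wN_a)^\rho(X,X+U)\lesssim\iint|wG_a|^\rho(X',X'+U')\,\gamma(X-X')\gamma(U-U')\,dX'dU',
\]
where $\gamma=e^{-\varepsilon|\cdot|^2}$ and $\varepsilon>0$ is small. Take the $L^{\tilde p/\rho}$ norm in $X$. The inequalities of Minkowski and Young give $h_{\tilde p}[wN_a]^\rho\le Cg^\rho*\gamma$. By Young's inequality again, $\tilde g=(Cg^\rho*\gamma)^{1/\rho}$ has the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $r=\min(1,p_0,q_0)$. Then $r=q_0$ under \eqref{case1} and $r=\min(1,p_0)$ under \eqref{case2}, so \eqref{unified} holds in both cases. Condition \eqref{weights} says that
\[
w_0(X,Z)\lesssim w_1(X,Y)\,w_2(Y,Z).
\]
For $a_j\in M^{p_j,q_j}_{(\omega_j)}$, $j=1,2$, put $F_j=w_j|G_{a_j}|$ and $H=|G_{a_1}|\circ|G_{a_2}|$.

\medskip
\emph{Step 1: the estimate.}
By \eqref{unified}, and since $2/q_0\le1/r+1/q_0$, we can choose $\tilde p_j\ge p_j$ and $\tilde q_j\in[q_j,q_0]$ with
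\[
\frac1{\tilde p_1}+\frac1{\tilde p_2}=\frac1{p_0},\qquad
\frac1{\tilde q_1}+\frac1{\tilde q_2}=\frac1r+\frac1{q_0}.
\]
These conditions force $\tilde p_j,\tilde q_j\ge r$. By \eqref{integrand}, Lemma \ref{key} applies to the integral that defines $H$. Together with the weight condition it gives
\[
(w_0H)^r(X,X+U)\lesssim\int F_1^r(X,X+W)\,F_2^r(X+W,X+U)\,dW .
\]
Take the $L^{p_0/r}$ norm in $X$. By the inequalities of Minkowski and H\"older,
\[
h_{p_0}[w_0H]^r\lesssim h_{\tilde p_1}[F_1]^r*h_{\tilde p_2}[F_2]^r .
\]
Young's inequality $L^{\tilde q_1/r}*L^{\tilde q_2/r}\subseteq L^{q_0/r}$ and Lemma \ref{majorant} now yield
\begin{equation}\label{Hbound}
\|w_0H\|_{p_0,q_0}\lesssim\|F_1\|_{\tilde p_1,\tilde q_1}\|F_2\|_{\tilde p_2,\tilde q_2}
\lesssim\|a_1\|_{M^{p_1,q_1}_{(\omega_1)}}\|a_2\|_{M^{p_2,q_2}_{(\omega_2)}} .
\end{equation}

\medskip
\emph{Step 2: the extension.}
Since $1/q_1+1/q_2\ge1$, there are $s_j\ge q_j$ with $1/s_1+1/s_2=1$. Lemma \ref{majorant} with $\tilde p=\infty$ gives $g_j\in L^{s_j}$ such that $F_j(X,Y)\le g_j(Y-X)$. Thus
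\begin{equation}\label{domination}
w_0(X,Z)\,|G_{a_1}(X,Y)G_{a_2}(Y,Z)|\lesssim g_1(Y-X)\,g_2(Z-Y),
\end{equation}
and $H\lesssim1/w_0$ by H\"older's inequality. So $H$ is exponentially bounded. By Lemma \ref{rules} and Fubini's theorem, there is a unique $a_0\in\cS'_{1/2}$ with
\[
G_{a_0}=R\circ(G_{a_1}\circ G_{a_2})\circ R=(R\circ G_{a_1})\circ(G_{a_2}\circ R)=G_{a_1}\circ G_{a_2}.
\]
Define $a_1\#_Aa_2=a_0$. This product is bilinear, and it extends the product on $\cS_{1/2}$ by Lemma \ref{rules} (1). Since $|G_{a_0}|\le H$, the estimate \eqref{estimate} follows from \eqref{Hbound} and Lemma \ref{dictionary}.

\medskip
\emph{Step 3: uniqueness.}
Suppose that $a_{j,k}\to a_j$ narrowly, $j=1,2$. Then $G_{a_{j,k}}\to G_{a_j}$ pointwise, and by Lemma \ref{majorant} the functions $g_j$ in \eqref{domination} can be chosen independently of $k$. By dominated convergence, $G_{a_{1,k}}\circ G_{a_{2,k}}\to G_{a_1}\circ G_{a_2}$ pointwise, with the common bound $C/w_0$. Lemma \ref{rules} (3) shows that the extension is narrowly continuous.

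Both uniqueness claims now follow if every $a\in M^{p,q}_{(\omega)}$ is the limit of a sequence in $\cS_{1/2}$, narrowly in general and in quasi-norm when $p,q<\infty$. Let $\chi_k$ be the indicator function of the ball of radius $k$ about $0$ in $\rr{4d}$. By Lemma \ref{rules} (2) there is $b_k\in\cS_{1/2}$ with
\[
G_{b_k}=R\circ(\chi_kG_a)\circ R .
\]
Then $|G_{b_k}|\le N_a$ and $G_{b_k}\to R\circ G_a\circ R=G_a$ pointwise. By Lemma \ref{majorant}, $wN_a$ is bounded and $\|wN_a\|_{p,q}<\infty$. Hence $b_k\to a$ narrowly, by Lemma \ref{rules} (3). If $p,q<\infty$, dominated convergence also gives $\|w(G_{b_k}-G_a)\|_{p,q}\to0$.
\end{proof}

The statement in the introduction is the case $A=\frac12I$. Indeed, $\mathcal M^{p,q}_{(\omega)}$ is the space $M^{p,q}_{(\omega')}$ with $\omega(x,\xi,y,\eta)=\omega'(x,\xi,-2\eta,2y)$. Then $\omega'(T_{I/2}(2Y,2X))=\omega(Y+X,Y-X)$, so \eqref{weights} becomes \eqref{weylweights}.

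\begin{rem}\label{unique}
In \cite{ChTW} uniqueness is reduced to \cite{CoTW}, where it rests on narrow convergence. Some such condition is unavoidable for infinite exponents. For example, the symbol $1\in M^{\infty,1}$ lies outside the closure of $\cS_{1/2}$, because its matrix $R$ does not vanish at infinity. So some continuous functional $\ell\ne0$ on $M^{\infty,1}$ vanishes on $\cS_{1/2}$, and $a_1\#_Aa_2+\ell(a_1)\ell(a_2)\Phi$ is a second norm continuous extension.

The extension in Theorem \ref{main} is operator composition. Let $P_j=\op_A(a_j)$ and $f,g\in\cS_{1/2}$, and integrate $G_{a_0}=G_{a_1}\circ G_{a_2}$ against $V_\phi f(Z)\overline{V_\phi g(X)}$. This gives $(P_0f,g)=(P_2f,P_1^*g)$, where the right side is Moyal's integral. It converges absolutely because $H\lesssim1/w_0$.
\end{rem}

\begin{rem}\label{window}
If modulation spaces are defined with the window $\phi$, even the change to the window $\Phi$ needs no outside result. Apply Moyal's formula and Lemma \ref{key} to the pairings $(a,\Phi_\Xi)$ and $(K_a,K_{\phi_\Xi})$, $\Xi\in\rr{4d}$. With Lemma \ref{dictionary} and (a), this gives
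\[
|V_\Phi a|^\rho\lesssim|V_\phi a|^\rho*\gamma,\qquad |V_\phi a|^\rho\lesssim|V_\Phi a|^\rho*\gamma
\]
for $\rho=\min(1,p,q)$ and a Gaussian $\gamma$. The two quasi-norms are therefore equivalent, by \eqref{moderate} and Minkowski's inequality.
\end{rem}

\end{document}
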